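\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\Id}{\mathrm I}
\newcommand{\cE}{\mathcal E}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\title[Stationary domains for Robin--Sobolev constants]{Rigidity of Stationary Domains for Robin--Sobolev Constants in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
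\subjclass[2020]{35N25, 35J92, 35B50, 49Q10}
\keywords{$p$-Laplacian, Robin boundary condition, Sobolev inequality with trace term, stationary domains, overdetermined problems}

\begin{document}

\begin{abstract}
We consider the best constant in the Sobolev inequality that controls the $L^q$ norm of a function by the $L^p$ norms of its gradient and its trace. For all $1<p<\infty$, all $1\le q\le 2p$ and every positive Robin parameter, we prove that a bounded simply connected planar $C^2$ domain which is stationary for this constant at fixed area is a disk. This covers the Robin torsional rigidity and the first Robin eigenvalue of the $p$-Laplacian, and $2p$ is the largest exponent for which a Faber--Krahn inequality is possible. Nothing is assumed about the curvature or the Lagrange multiplier. The obstacles are that the equation degenerates at critical points and that, for $q>p$, its radial solutions cross one another. We show that the radial solutions nevertheless foliate a quadrant whose coordinates are the height of the solution and the slope of its stress potential. This defines an auxiliary function whose gradient is quadratic in the deviation from a radial solution, and a determinant estimate gives a minimum principle for it. For torsion and the first eigenvalue we obtain the same rigidity on the round sphere, with no restriction on the size of the domain.
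\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Omega\subset\R^2$ be a bounded domain with $C^2$ boundary, and fix $1<p<\infty$, $1\le q\le 2p$ and $\beta>0$. The Robin--Sobolev constant of $\Omega$ is
\begin{equation}\label{eq:Lambda}
\Lambda_{p,q}(\Omega):=\inf_{0\ne v\in W^{1,p}(\Omega)}
\frac{\int_\Omega|\nabla v|^p+\beta\int_{\partial\Omega}|v|^p}
{\bigl(\int_\Omega|v|^q\bigr)^{p/q}}.
\end{equation}
For $q=p$ it is the first Robin eigenvalue of the $p$-Laplacian $\Delta_pv=\diver(|\nabla v|^{p-2}\nabla v)$. For $q=1$ it is a negative power of the Robin $p$-torsional rigidity. We write $p'=p/(p-1)$, and $\nu$, $\tau$, $\kappa$ for the outward unit normal, unit tangent and curvature of $\partial\Omega$, so that $\partial_\tau\nu=\kappa\tau$ and $\partial_\tau\tau=-\kappa\nu$.

The Faber--Krahn problem asks whether the disk minimizes $\Lambda_{p,q}$ among domains of given area. For $p=q=2$ this is Bossel's theorem~\cite{Bossel}, extended to all dimensions by Daners~\cite{Daners} and to $q=p\ne2$ by Bucur and Daners~\cite{BD} and Dai and Fu~\cite{DF}. For $p=2$, Bucur and Giacomini~\cite{BG} proved the inequality for $1\le q\le2$, and a weaker form of it for $2<q<4$; see~\cite{BGT} for general $p$. Beyond $q=2p$ no such inequality can hold. Indeed, attaching a disk of radius $\varepsilon$ by a short and very thin neck makes the infimum in \eqref{eq:Lambda} at most of order $\varepsilon^{1-2p/q}$.

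These results concern global minimizers and leave open whether there are other critical shapes. We call $\Omega$ \emph{stationary} for $\Lambda_{p,q}$ if
\[
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\Lambda_{p,q}\bigl((\Id+\varepsilon F)(\Omega)\bigr)=0
\]
for all $F\in C_c^\infty(\R^2;\R^2)$ with $\int_{\partial\Omega}F\cdot\nu=0$. On such a domain a positive minimizer $u$ of \eqref{eq:Lambda} solves, for some $\lambda>0$ and $C\in\R$, the overdetermined system
\begin{equation}\label{eq:system}
\begin{cases}
-\Delta_pu=\lambda u^{q-1}&\text{in }\Omega,\\
|\nabla u|^{p-2}u_\nu+\beta u^{p-1}=0&\text{on }\partial\Omega,\\
\dfrac1p|\nabla u|^p+\beta u^{p-1}u_\nu+\dfrac\beta p\kappa u^p-\dfrac\lambda qu^q=-C&\text{on }\partial\Omega
\end{cases}
\end{equation}
(Lemma~\ref{lem:variation}). By a \emph{positive solution} we mean a function $u\in C^1(\overline\Omega)$, positive on $\overline\Omega$, which satisfies the equation weakly and the boundary conditions pointwise.

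Under the Dirichlet condition, the corresponding rigidity for torsion goes back to Serrin~\cite{Serrin} and Weinberger~\cite{Weinberger}, and to Garofalo and Lewis~\cite{GL} for the $p$-Laplacian. Their arguments rely on $u$ and $|\nabla u|$ being constant along the boundary, and \eqref{eq:system} prescribes neither. Bandle and Wagner~\cite[Section~4.1]{BW} asked whether Robin systems of this kind force radial symmetry. Gavitone and Molinarolo~\cite{GaM}, and Barbato and Molinarolo~\cite{BM} for the $p$-Laplacian, obtained rigidity for torsion in all dimensions under extra conditions on the curvature and on the constant $C$. In the plane, Li and Yang~\cite{LY} removed these conditions for simply connected domains when the operator is the Laplacian and the source is positive and nonincreasing. Among the problems \eqref{eq:system}, their theorem covers the pair $(p,q)=(2,1)$.

We settle the simply connected planar problem for the whole family \eqref{eq:Lambda}.

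\begin{theorem}\label{thm:main}
Let $1<p<\infty$, $1\le q\le2p$ and $\beta>0$. Let $\Omega\subset\R^2$ be a bounded simply connected domain with $C^2$ boundary. Then \eqref{eq:system} has a positive solution for some $\lambda>0$ and $C\in\R$ if and only if $\Omega$ is a disk. Every such solution is radial.
\end{theorem}

\begin{corollary}\label{cor:main}
Under the same hypotheses, if $\Omega$ is stationary for $\Lambda_{p,q}$, then $\Omega$ is a disk. In particular, this holds for the Robin $p$-torsional rigidity and for the first Robin eigenvalue of the $p$-Laplacian.
\end{corollary}

The solution in Theorem~\ref{thm:main} need not be a minimizer, and no uniqueness or stability property of it is used.

We take two devices from~\cite{LY}. One is the normalized Airy potential $W$ of the stress tensor. The other is to correct $W$ by a function of $(u,|\nabla W|)$ so that the result is constant on disks, and to apply Hopf's lemma at an extremum of $u|_{\partial\Omega}$. In~\cite{LY} the correction is a minimum over an ordered family of radial solutions, the corrected function is superharmonic by an explicit identity, and its boundary values are a concave function of $u$. That identity is tied to $p=2$, and for $q>p$ the radial solutions are not ordered. The proof therefore needs three further ingredients.

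First, the radial solutions are matched to $u$ in the plane of $(u,|\nabla W|)$. A Pohozaev inequality shows that they foliate the positive quadrant of this plane even when their graphs cross (Proposition~\ref{prop:matching}). Each point with $\nabla W\ne0$ thus selects one radial solution, and this defines the auxiliary function $b$.

Second, $\nabla b$ is to leading order a nondegenerate quadratic expression in the difference $\zeta$ between $\nabla u$ and the gradient of the selected solution. Up to controlled errors, $D^2b$ is then the product of a matrix of positive determinant and one of negative determinant. This gives a uniformly elliptic equation for $b$ near its critical points (Proposition~\ref{prop:elliptic}). The points where $\Delta_p$ degenerates are avoided by adding a generic linear function to $W$. Comparison with a pointwise selected model solution is also the basis of~\cite{GM,EM}, and a potential of the momentum flux with a quadratic gradient is used for water waves in~\cite{KLW}.

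Third, we prove that at most one radial solution of \eqref{eq:system} corresponds to given $\lambda$, $\beta$ and $C>0$ (Lemmas~\ref{lem:profile} and~\ref{lem:boundary}). This takes the place of concavity and puts a boundary minimum of $b$ at an extremum of the trace of $u$.

For $q=1$ and $q=p$, the conclusion also holds for domains in the round sphere, which need not lie in a hemisphere (Theorem~\ref{thm:sphere}). We make no claim about multiply connected domains, higher dimensions or $\beta<0$.

\textbf{Organization.}
The stress potential is built in Section~\ref{sec:stress}. Section~\ref{sec:radial} studies the radial solutions, and Section~\ref{sec:minimum} proves the minimum principles. Theorem~\ref{thm:main} is proved in Section~\ref{sec:rigidity}, and the sphere is treated in Section~\ref{sec:sphere}.

\section{The stress tensor and its potential}\label{sec:stress}

We use the following regularity facts. Since $2p$ is below the Sobolev exponent, \eqref{eq:Lambda} has a nonnegative minimizer, which is bounded by Moser iteration. It belongs to $C^1(\overline\Omega)$ by~\cite{Lieberman}, and it is positive on $\overline\Omega$ by the Robin condition and the strong maximum principle and boundary point lemma of~\cite{Vazquez}. A positive $C^1$ solution of $-\Delta_pu=\lambda u^{q-1}$ is smooth wherever $\nabla u\neq0$. Finally, by the local estimate of Cianchi and Maz'ya~\cite{CM},
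\begin{equation}\label{eq:CM}
u\in C^1,\quad \Delta_pu\in L^2_{\rm loc}\quad\Longrightarrow\quad |\nabla u|^{p-2}\nabla u\in W^{1,2}_{\rm loc}.
\end{equation}

For $t>0$ and $\xi\in\R^2$, put
\[
A(\xi)=|\xi|^{p-2}\xi,\qquad k(t)=\frac\lambda qt^q-C,\qquad j(t)=\frac\beta pt^p .
\]
The stress tensor is
\begin{equation}\label{eq:T}
\mathsf T=\Bigl(\frac1p|\nabla u|^p-k(u)\Bigr)\Id-A(\nabla u)\otimes\nabla u .
\end{equation}
We denote by $Q$ the left-hand side of the last line of \eqref{eq:system}, and by a colon the Frobenius product of matrices.

\begin{lemma}\label{lem:stress}
Let $u$ be a positive solution of the first two lines of \eqref{eq:system}, and let $C\in\R$ be arbitrary. Then $\{\nabla u=0\}$ has measure zero, $\diver\mathsf T=0$ weakly in $\Omega$, and
\begin{equation}\label{eq:flux}
\mathsf T\nu=\partial_\tau\bigl(j(u)\tau\bigr)+(Q+C)\nu\qquad\text{on }\partial\Omega .
\end{equation}
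Consequently, for every $F\in C^1(\overline\Omega;\R^2)$,
\begin{equation}\label{eq:inner}
\int_\Omega\mathsf T:DF+\int_{\partial\Omega}j(u)\,\tau\cdot\partial_\tau F=\int_{\partial\Omega}(Q+C)\,F\cdot\nu .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:CM}, $A(\nabla u)\in W^{1,2}_{\rm loc}$, so its derivatives vanish almost everywhere on $\{\nabla u=0\}$. Its divergence is $-\lambda u^{q-1}<0$, and hence this set is null.

The tensor $\mathsf T+k(u)\Id$ is a $C^1$ function of $A(\nabla u)$, homogeneous of degree $p'>1$. Thus $\mathsf T\in W^{1,2}_{\rm loc}$. Off the critical set, differentiation gives $\diver\mathsf T=-(\Delta_pu+\lambda u^{q-1})\nabla u=0$.

On the boundary $A(\nabla u)\cdot\nu=-j'(u)$. Hence $\tau\cdot\mathsf T\nu=\partial_\tau j(u)$ and $\nu\cdot\mathsf T\nu=Q+C-j(u)\kappa$, which is \eqref{eq:flux}. Since $\mathsf T$ is continuous on $\overline\Omega$, the divergence theorem and an integration by parts along $\partial\Omega$ give \eqref{eq:inner}.
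\end{proof}

\begin{lemma}\label{lem:variation}
If $\Omega$ is stationary for $\Lambda_{p,q}$, then \eqref{eq:system} has a positive solution. For every positive solution of \eqref{eq:system}, one has $C>0$.
\end{lemma}

\begin{proof}
Let $u$ be a positive minimizer with $\int_\Omega u^q=1$, and let $\lambda=\Lambda_{p,q}(\Omega)$. The quotient \eqref{eq:Lambda} of $u\circ(\Id+\varepsilon F)^{-1}$ bounds $\Lambda_{p,q}((\Id+\varepsilon F)(\Omega))$ from above, with equality at $\varepsilon=0$. Its derivative at $\varepsilon=0$ is $p$ times the left-hand side of \eqref{eq:inner} with $C=0$. Stationarity therefore gives $\int_{\partial\Omega}Q\,F\cdot\nu=0$ whenever $\int_{\partial\Omega}F\cdot\nu=0$. Hence $Q$ is constant.

For the second claim, take $F(x)=x$ in \eqref{eq:inner}, and use $\lambda\int_\Omega u^q=\int_\Omega|\nabla u|^p+\beta\int_{\partial\Omega}u^p$. This gives
\[
2C|\Omega|=\Bigl(1-\frac2p+\frac2q\Bigr)\int_\Omega|\nabla u|^p+\Bigl(\frac2q-\frac1p\Bigr)\beta\int_{\partial\Omega}u^p .
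\]
As $q\le2p$, the first coefficient is at least $1-1/p>0$ and the second is nonnegative.
\end{proof}

Define
\begin{equation}\label{eq:S}
\mathsf S(t,\xi)=\Bigl(k(t)+\frac1{p'}|\xi|^p\Bigr)\Id-A(\xi)\otimes\xi .
\end{equation}
This matrix is a $C^1$ function of $(t,\xi)$. Its eigenvalues are $k(t)-|\xi|^p/p$ along $\xi$ and $k(t)+|\xi|^p/p'$ orthogonally to $\xi$. The next lemma is the analogue for general $p$ of \cite[Lemma~2.2]{LY}.

\begin{lemma}\label{lem:airy}
Let $\Omega$ be simply connected, and let $u$ be a positive solution of \eqref{eq:system}. There is $W\in C^2(\overline\Omega)$ such that
\begin{gather}
D^2W=\mathsf S(u,\nabla u)\qquad\text{in }\overline\Omega,\label{eq:hessian}\\
W=0,\qquad\nabla W=j(u)\nu\qquad\text{on }\partial\Omega .\label{eq:normalization}
\end{gather}
\end{lemma}

\begin{proof}
We have
\[
\mathsf S(u,\nabla u)=\mathsf T-(\tr\mathsf T)\Id=
\begin{pmatrix}-\mathsf T_{22}&\mathsf T_{12}\\ \mathsf T_{12}&-\mathsf T_{11}\end{pmatrix}.
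\]
This field is continuous on $\overline\Omega$ and symmetric, and its rows are weakly curl-free by Lemma~\ref{lem:stress}. Two integrations on the simply connected domain produce $W\in C^2(\overline\Omega)$ with \eqref{eq:hessian}. By \eqref{eq:flux} and $Q=-C$,
\[
\partial_\tau\nabla W=-(\nu\cdot\mathsf T\nu)\tau+(\tau\cdot\mathsf T\nu)\nu=\partial_\tau\bigl(j(u)\nu\bigr).
\]
The boundary is connected, so subtracting a linear function from $W$ gives $\nabla W=j(u)\nu$ there. Then $W$ is constant on $\partial\Omega$, and we subtract that constant.
\end{proof}

\section{Radial solutions and the matching map}\label{sec:radial}

A dilation changes $\beta$ and $C$ by positive factors and makes $\lambda=1$. In Sections~\ref{sec:radial}--\ref{sec:rigidity} we therefore assume $\lambda=1$ and $C>0$. Set
\[
\vartheta=\frac qp\le2,\qquad\gamma=\vartheta-1 .
\]
Let $\varphi$ be the regular radial profile: with $\psi=-\varphi'$,
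\[
s\,\psi(s)^{p-1}=\int_0^s\sigma\varphi(\sigma)^{q-1}\,d\sigma,\qquad\varphi(0)=1 .
\]
Let $[0,s_0)$ be the maximal interval on which $\varphi>0$. On $(0,s_0)$ the profile is smooth and $\psi>0$. We shall need the scale-invariant quantities
\begin{equation}\label{eq:invariants}
\rho=s\varphi^\gamma,\qquad\Pi=\frac{\psi}{\varphi^{\vartheta}},\qquad
\cE=\frac1q+\frac{\Pi^p}{p'},\qquad\chi=\cE-\frac{\Pi^{p-1}}{p\rho}.
\end{equation}

\begin{lemma}\label{lem:profile}
We have $s_0<\infty$, and the following hold on $(0,s_0)$.
\begin{itemize}
\item[(1)] The functions $\cE$ and $\rho\cE$ have positive derivatives and tend to $+\infty$ as $s\to s_0$.
\item[(2)] The function $\chi$ is positive, and $\chi^\gamma\Pi^{-q}$ is strictly decreasing.
\end{itemize}
\end{lemma}

\begin{proof}
A dot denotes $s\,d/ds$. Put $N=s\psi^{p-1}$ and $E=\varphi^q/q+\psi^p/p'=\varphi^q\cE$. Introduce
\[
X=\frac{s^2\varphi^{q-1}}N,\quad Y=\frac{s\psi}\varphi,\quad V=(p-1)Y,\quad
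Z=\frac{qs^2E}{\varphi N}=X+\vartheta V,\quad n=X+V-1 .
\]
Since $\varphi^{q-1}$ is nonincreasing, $0<X\le2$. As $s\to0$, we have $X\to2$ and $Y\to0$. The equation gives $\dot E=-\psi^p$ and
\begin{equation}\label{eq:log}
\frac{\dot N}N=X,\qquad\frac{\dot\psi}\psi=\frac{X-1}{p-1},\qquad
\frac{\dot\varphi}\varphi=-Y,\qquad\frac{\dot E}E=-\frac{qY}Z .
\end{equation}
It follows that
\begin{equation}\label{eq:XYZ}
\dot X=X\bigl(2-X-(q-1)Y\bigr),\qquad\dot V=V+Yn,\qquad\dot Z=(2-X+Y)Z-qY .
\end{equation}
Differentiating $qs^2E-2\varphi N$, we obtain the Pohozaev identity
\begin{equation}\label{eq:pohozaev}
(Z-2)\varphi N=cI,\qquad I(s)=\int_0^s\sigma\psi^p\,d\sigma,\qquad c=2+q-\frac{2q}p .
\end{equation}
Here $c\ge2$ if $p\ge2$, and $c\ge2(p-1)$ if $p<2$. Hence
\begin{equation}\label{eq:Z2}
Z>2,\qquad n\ge\frac Z2-1>0 .
\end{equation}

Suppose $s_0=\infty$. Then $\dot V\ge V$ forces $V\to\infty$, and $\dot V\ge V(V-1)/(p-1)$ forces blow-up at a finite $s$. This is impossible, so $s_0<\infty$. As $s\to s_0$, $\varphi\to0$, while $\psi$ has a positive limit because $N$ increases.

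Since $\cE=E\varphi^{-q}$ and $\rho\cE=sE\varphi^{\gamma-q}$ with $\gamma<q$, both tend to $+\infty$. By \eqref{eq:log} and \eqref{eq:Z2}, their logarithmic derivatives are, respectively,
\[
qY\Bigl(1-\frac1Z\Bigr)>0\qquad\text{and}\qquad
1-\frac{qY}Z+(q-\gamma)Y>1+\frac c2Y>0 .
\]
This proves (1), and shows that $\Pi$ is strictly increasing. Also $\chi=\cE(1-\vartheta/Z)>0$. For the rest of (2) we distinguish two cases.

\smallskip\noindent\emph{Case 1: $\gamma\le0$.}
Here $\vartheta\le1$. Using $\dot Z>-qY$, we find
\[
\frac{\dot\chi}\chi=qY\Bigl(1-\frac1Z\Bigr)+\frac{\vartheta\dot Z}{Z(Z-\vartheta)}
>\frac{qY}Z\Bigl(Z-1-\frac\vartheta{Z-\vartheta}\Bigr)>0 .
\]
Thus $\chi^\gamma$ is nonincreasing, while $\Pi^{-q}$ is strictly decreasing.

\smallskip\noindent\emph{Case 2: $0<\gamma\le1$.}
Let $h=\psi/\varphi$, so that $\dot h/h=n/(p-1)>0$. By \eqref{eq:pohozaev},
\[
q\,\chi\,\Pi^{-q/\gamma}=\frac{cI+(2-\vartheta)\varphi N}{s^2}\,h^{-q/\gamma}.
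\]
The logarithmic derivative of $\varphi N/s^2$ is $X-Y-2<0$, and $q/\gamma\ge2p$. It therefore suffices to show that $Is^{-2}h^{-2p}$ is strictly decreasing. With $\mu=\dot I/I=s^2\psi^p/I$, this follows from
\begin{equation}\label{eq:barrier}
\mu<2+2p'n .
\end{equation}

As $s\to0$, we have $\mu\to2+p'$ and $n\to1$, so \eqref{eq:barrier} holds for small $s$. Suppose equality occurs, and consider the first such point. There $\dot\mu\ge2p'\dot n$. Put $d=X+2V-2$, which is at least $Z-2>0$. Then $2n=X+d$, and
\[
\dot\mu=\mu\bigl(2+p'(X-1)-\mu\bigr)=-p'\mu(1+d).
\]
Hence
\begin{equation}\label{eq:touch}
\mu(1+d)+2\dot n\le0 .
\end{equation}
On the other hand, \eqref{eq:XYZ} and $q\le2p$ give
\[
\dot n\ge-Xd+V+(p'-1)V(V-1).
\]
Since $V-1=(d-X)/2\ge-X/2$ and $0<V\le1+d$, this yields
\[
2\dot n\ge-2Xd-(p'-1)X(1+d).
\]
As $\mu\ge2+p'X$ at the point considered,
\[
\mu(1+d)+2\dot n\ge(2+X)(1+d)-2Xd=2+X+(2-X)d>0 .
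\]
This contradicts \eqref{eq:touch} and proves \eqref{eq:barrier}.
\end{proof}

For $a>0$, the function $U_a(r)=a\varphi(a^\gamma r)$ is a positive radial solution of $-\Delta_pU=U^{q-1}$ for $0\le r<s_0a^{-\gamma}$. On the set of such pairs $(a,r)$, define
\begin{equation}\label{eq:model}
t=U_a(r),\qquad P=-U_a'(r),\qquad\ell=k(t)+\frac{P^p}{p'},\qquad m=r\ell .
\end{equation}
At fixed $a$, the equation gives
\begin{equation}\label{eq:ell}
\partial_r\ell=-\frac{P^p}r,\qquad\partial_rm=\ell-P^p .
\end{equation}
The numbers $\partial_rm$ and $m/r$ are exactly the eigenvalues of $\mathsf S(U_a,\nabla U_a)$. Thus the radial field $m\,e_r$ is the gradient of a stress potential of $U_a$. We now show that $(t,m)$ determines $(a,r)$.

\begin{proposition}\label{prop:matching}
The map $(a,r)\mapsto(t,m)$ is a diffeomorphism from $\{m>0\}$ onto $(0,\infty)^2$. Regard $a,r,P$ as functions of $(t,m)$. There is a continuous function $w$ on $(0,\infty)\times[0,\infty)$, smooth for $m>0$, with
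\begin{equation}\label{eq:dw}
w_m=r,\qquad w_t=-rP^{p-1}.
\end{equation}
Its behavior near $m=0$ is as follows.
\begin{itemize}
\item[(1)] Where $k(t)>0$, we have $w(t,m)=m^2/(2k(t))+o(m^2)$, locally uniformly in $t$.
\item[(2)] Where $k(t)<0$, the function $w$ is smooth up to $m=0$, and $w_m(t,0)>0$.
\end{itemize}
\end{proposition}

\begin{proof}
Use $t$ and $s=a^\gamma r$ as coordinates, so that $a=t/\varphi(s)$. They range over $(0,\infty)\times[0,s_0)$, and
\begin{equation}\label{eq:ts}
r=t^{-\gamma}\rho(s),\qquad P=t^\vartheta\Pi(s),\qquad
m=t^{q-\gamma}\rho(s)\bigl(\cE(s)-Ct^{-q}\bigr).
\end{equation}
Let $s_*(t)$ be the least $s\ge0$ with $\cE(s)\ge Ct^{-q}$. It is continuous in $t$, and it is positive exactly when $k(t)<0$. We have $m=0$ at $s=s_*$, and $m>0$ exactly for $s>s_*$.

For $s\ge s_*$ with $s>0$,
\[
t^{\gamma-q}\partial_sm=\rho'(\cE-Ct^{-q})+\rho\cE'=(\rho\cE)'-Ct^{-q}\rho' .
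\]
By Lemma~\ref{lem:profile}(1), the first expression is positive when $\rho'\ge0$, and the second is positive when $\rho'<0$. Also $m\to\infty$ as $s\to s_0$. Hence $s\mapsto m$ is an increasing bijection of $[s_*,s_0)$ onto $[0,\infty)$. By monotonicity, its inverse is jointly continuous in $(t,m)$. By the implicit function theorem, the inverse is smooth wherever it is positive.

Next, let
\[
H(a,r)=\int_0^r\sigma\Bigl(k(U_a)-\frac1p|U_a'|^p\Bigr)d\sigma .
\]
Then $\partial_rH=m+rP^{p-1}U_a'$. Since $\partial_r(rP^{p-1})=rU_a^{q-1}$, the $a$-derivative of the integrand is a total derivative in $\sigma$, and $\partial_aH=rP^{p-1}\partial_aU_a$. Therefore
\[
dH=m\,dr+rP^{p-1}dt,
\]
and $w=rm-H$ satisfies \eqref{eq:dw}.

If $k(t)>0$, then $s\to0$ as $m\to0$. Hence $w(t,0)=0$ and $r/m=1/\ell\to1/k(t)$, locally uniformly in $t$. Integration in $m$ gives (1). If $k(t)<0$, then $s_*>0$, which gives (2).
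\end{proof}

\section{The auxiliary function and its minimum principles}\label{sec:minimum}

In this section $u$ is a positive solution of \eqref{eq:system}, and $W\in C^2(\overline\Omega)$ is any function satisfying \eqref{eq:hessian}. The normalization \eqref{eq:normalization} is not used. Define
\begin{equation}\label{eq:b}
b=W-w(u,|\nabla W|)\in C(\overline\Omega).
\end{equation}
For $(p,q)=(2,1)$ and normalized $W$, this is twice the quartic envelope of~\cite{LY}.

At a point $x$ with $\nabla W\ne0$, evaluate $a,r,P$ at $(t,m)=(u,|\nabla W|)$, and set
\begin{equation}\label{eq:zeta}
e=\frac{\nabla W}{|\nabla W|},\qquad z=x-re,\qquad\eta=-Pe,\qquad\zeta=\nabla u-\eta .
\end{equation}
The \emph{solution matched at $x$} is $\hat u(y)=U_{a(x)}(|y-z(x)|)$. It satisfies $\hat u(x)=u(x)$ and $\nabla\hat u(x)=\eta(x)\ne0$.

\begin{lemma}\label{lem:contact}
On $\{x\in\overline\Omega:\nabla W\ne0\}$, the functions $a,z,\eta$ are $C^1$. Locally uniformly on this set,
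\[
\nabla a=O(|\zeta|),\qquad Dz=O(|\zeta|),\qquad D\eta(x)=D^2\hat u(x)+O(|\zeta|),
\]
where $\hat u$ is the solution matched at $x$.
\end{lemma}

\begin{proof}
Each of $a,z,\eta$ is a fixed smooth function of $(x,u,\nabla W)$. Fix $x$, and let $\hat M$ be the field $m\,e_r$ of the matched solution, centered at $z(x)$. Then $\hat M(x)=\nabla W(x)$, and $D\hat M=\mathsf S(\hat u,\nabla\hat u)$ by \eqref{eq:ell}.

Apply the same smooth functions to $(y,\hat u(y),\hat M(y))$ for $y$ near $x$. By the uniqueness in Proposition~\ref{prop:matching}, they return $a(x)$, $z(x)$ and $\nabla\hat u(y)$. At $x$, the pairs $(u,\nabla W)$ and $(\hat u,\hat M)$ agree, and their derivatives differ by $\zeta$ and by $\mathsf S(u,\nabla u)-\mathsf S(u,\eta)=O(|\zeta|)$. The chain rule gives the result.
\end{proof}

Subscripts $1$ and $2$ now denote components in the positive orthonormal frame whose first vector is $e$. Write $\xi=\nabla u$, and put
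\[
\mathcal D=\frac{|\xi|^p}p+\frac{|\eta|^p}{p'}-A(\eta)\cdot\xi .
\]
By Young's inequality $\mathcal D\ge0$, with equality only if $\xi=\eta$.

\begin{lemma}\label{lem:gradient}
On $\{x\in\overline\Omega:\nabla W\ne0\}$, the function $b$ is $C^1$ and $\nabla b=r\Gamma$, where
\begin{equation}\label{eq:Gamma}
\Gamma_1=\mathcal D-A_2(\xi)\xi_2,\qquad\Gamma_2=\bigl(A_1(\xi)-A_1(\eta)\bigr)\xi_2 .
\end{equation}
At a point of this set, $\nabla b=0$ if and only if $\zeta=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:dw}, \eqref{eq:hessian} and $\nabla W=r\ell e$,
\[
\nabla b=r\bigl(\ell e-\mathsf S(u,\xi)e+P^{p-1}\xi\bigr)
=r\Bigl(\bigl(A_1(\xi)-A_1(\eta)\bigr)\xi-\frac{|\xi|^p-|\eta|^p}{p'}\,e\Bigr).
\]
Since $A_1(\xi)\xi_1=|\xi|^p-A_2(\xi)\xi_2$, this is \eqref{eq:Gamma}. It vanishes when $\xi=\eta$.

Conversely, suppose $\Gamma=0$. If $\xi_2=0$, then $\mathcal D=0$ and $\xi=\eta$. If $\xi_2\ne0$, then $A_1(\xi)=A_1(\eta)$. Hence $|A(\xi)|>|A(\eta)|$, and the last display gives $\Gamma_1=-(|\xi|^p-|\eta|^p)/p'<0$, a contradiction.
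\end{proof}

\begin{proposition}\label{prop:elliptic}
Let $x_0\in\overline\Omega$ satisfy $\nabla W(x_0)\ne0$ and $\nabla b(x_0)=0$. In the intersection of $\Omega$ with a neighborhood of $x_0$, the function $b$ is $C^2$ and satisfies
\begin{equation}\label{eq:elliptic}
\mathsf B:D^2b+f\cdot\nabla b=0,
\end{equation}
where $\mathsf B$ is symmetric, bounded and uniformly positive definite, and $f$ is bounded. If moreover $b$ attains its minimum over $\overline\Omega$ at $x_0$, then $b$ is constant near $x_0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:gradient}, $\nabla u(x_0)=\eta(x_0)\ne0$. Near $x_0$, therefore, $u$ is smooth in $\Omega$, the matrix $DA(\nabla u)$ is bounded and uniformly positive definite, and $\zeta$ is small. Below, $\delta$ denotes positive constants that do not depend on the point of this neighborhood.

We can write $\nabla b=\Psi(u,\nabla W,\zeta)$ with $\Psi$ smooth. Expanding \eqref{eq:Gamma} at $\xi=\eta$ gives, in the frame above,
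\[
\Psi=rP^{p-2}\Bigl(\frac{(p-1)\zeta_1^2-\zeta_2^2}2,\ (p-1)\zeta_1\zeta_2\Bigr)+O(|\zeta|^3).
\]
The quadratic map in parentheses vanishes only at $0$, and its Jacobian is $(p-1)\bigl((p-1)\zeta_1^2+\zeta_2^2\bigr)$. After shrinking the neighborhood,
\begin{equation}\label{eq:Psi}
|\nabla b|\ge\delta|\zeta|^2,\qquad\Psi_\zeta=O(|\zeta|),\qquad\det\Psi_\zeta\ge\delta|\zeta|^2 .
\end{equation}
The derivatives of $\Psi$ in its other arguments are $O(|\zeta|^2)$. Hence
\begin{equation}\label{eq:D2b}
D^2b=\Psi_\zeta\,D\zeta+O(|\zeta|^2).
\end{equation}

At a point $x$, the functions $u$ and $\hat u$ have the same value and solve the same equation. Thus $DA(\nabla u):D^2u=DA(\eta):D^2\hat u$. As $D^2\hat u(x)$ is bounded, this gives
\[
DA(\nabla u):(D^2u-D^2\hat u)=O(|\zeta|).
\]
Subtract a suitable multiple of the identity from $D^2u-D^2\hat u$, and use Lemma~\ref{lem:contact}. We obtain
\[
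D\zeta=\Sigma+O(|\zeta|),\qquad\Sigma\text{ symmetric},\qquad DA(\nabla u):\Sigma=0 .
\]
The last relation forces the eigenvalues of $\Sigma$ to have opposite signs and comparable sizes, that is, $\det\Sigma\le-\delta|\Sigma|^2$.

Let $\mathsf N$ be the symmetric part of $\Psi_\zeta\Sigma$. Passing to the symmetric part does not increase the determinant of a $2\times2$ matrix. By \eqref{eq:Psi},
\[
\det\mathsf N\le-\delta|\zeta|^2|\Sigma|^2\le-\delta|\mathsf N|^2 .
\]
So either $\mathsf N=0$, or its eigenvalues have opposite signs and comparable sizes. We may therefore choose $\mathsf B$, diagonal in an eigenbasis of $\mathsf N$ and with eigenvalues in $[1,1/\delta]$, such that $\mathsf B:\mathsf N=0$. By \eqref{eq:D2b} and \eqref{eq:Psi},
\[
\mathsf B:D^2b=O(|\zeta|^2)=O(|\nabla b|).
\]
This is \eqref{eq:elliptic}, with $f=-(\mathsf B:D^2b)\nabla b/|\nabla b|^2$ where $\nabla b\ne0$, and $f=0$ elsewhere.

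Suppose now that $x_0$ is a minimum point. If $x_0\in\Omega$, the strong maximum principle \cite[Theorem~3.5]{GT} shows that $b$ is constant near $x_0$. If $x_0\in\partial\Omega$ and $b$ were not constant near $x_0$, the same principle and Hopf's lemma \cite[Lemma~3.4]{GT} would give $b_\nu(x_0)<0$. This contradicts $\nabla b(x_0)=0$. Neither result requires continuity of the coefficients.
\end{proof}

It remains to deal with the zeros of $\nabla W$. There $b$ need not be differentiable, and the equation for $u$ may degenerate.

\begin{lemma}\label{lem:minimum}
We have $\min_{\overline\Omega}b=\min_{\partial\Omega}b$.
\end{lemma}

\begin{proof}
The set $\mathcal N=\{x\in\Omega:\nabla u=0\text{ or }k(u)=0\}$ has measure zero, by Lemma~\ref{lem:stress} and the implicit function theorem. Since $\nabla W$ is $C^1$, the image $\nabla W(\mathcal N)$ is also null.

For $v\notin\nabla W(\mathcal N)$, the function $W-v\cdot x$ satisfies \eqref{eq:hessian} and has no critical point in $\mathcal N$. The corresponding auxiliary functions converge uniformly to $b$ as $v\to0$. We may therefore assume that $\nabla u\ne0$ and $k(u)\ne0$ at every interior zero of $\nabla W$.

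Let $x_0$ be such a zero, and put $k_0=k(u(x_0))$. We show that $x_0$ is not a local minimum of $b$.

\smallskip\noindent\emph{Case 1: $k_0>0$.}
Let $\omega$ be a unit vector orthogonal to $\nabla u(x_0)$. It is an eigenvector of $D^2W(x_0)$ with eigenvalue $\mu=k_0+|\nabla u|^p/p'>k_0$. By Proposition~\ref{prop:matching}(1),
\[
b(x_0+\varepsilon\omega)-b(x_0)=\frac{\varepsilon^2}2\Bigl(\mu-\frac{\mu^2}{k_0}\Bigr)+o(\varepsilon^2),
\]
which is negative for small $\varepsilon\ne0$.

\smallskip\noindent\emph{Case 2: $k_0<0$.}
Let $\omega$ be a unit vector parallel to $\nabla u(x_0)$. Its eigenvalue is $\mu=k_0-|\nabla u|^p/p\ne0$. By Proposition~\ref{prop:matching}(2),
\[
b(x_0+\varepsilon\omega)+b(x_0-\varepsilon\omega)-2b(x_0)=-2w_m(u(x_0),0)\,|\mu\varepsilon|+o(\varepsilon),
\]
which is again negative for small $\varepsilon\ne0$.

\smallskip
Thus $\nabla W\ne0$ at every interior point where $b$ attains its minimum. By Proposition~\ref{prop:elliptic}, the set of these points is open. It is also closed in $\Omega$, so it is empty or equal to $\Omega$. In both cases the minimum is attained on $\partial\Omega$.
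\end{proof}

\section{Boundary values and rigidity}\label{sec:rigidity}

We now take the normalized potential of Lemma~\ref{lem:airy}. On $\partial\Omega$ we have $|\nabla W|=j(u)>0$ and $e=\nu$. Moreover,
\begin{equation}\label{eq:B}
b=\mathcal B(u)\quad\text{on }\partial\Omega,\qquad\text{where }\mathcal B(t):=-w(t,j(t)).
\end{equation}

\begin{lemma}\label{lem:boundary}
On every compact subinterval of $(0,\infty)$, the function $\mathcal B$ attains its minimum at an endpoint.
\end{lemma}

\begin{proof}
Evaluate $s,r,P$ at $(t,m)=(t,j(t))$. By \eqref{eq:dw},
\[
\mathcal B'(t)=r\bigl(P^{p-1}-\beta t^{p-1}\bigr).
\]
Since $m>0$, we have $t^q/q+P^p/p'>C>0$. Thus $P$ stays away from $0$ as $t\to0$, and $\mathcal B'>0$ for small $t$.

Suppose $\mathcal B'(t)=0$. Then $m=tP^{p-1}/p$, and \eqref{eq:ts} and \eqref{eq:invariants} give
\[
t^q\chi(s)=C,\qquad t^\gamma\Pi(s)=\beta^{1/(p-1)} .
\]
Eliminating $t$, we obtain
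\[
\chi(s)^\gamma\Pi(s)^{-q}=C^\gamma\beta^{-q/(p-1)}.
\]
By Lemma~\ref{lem:profile}(2) this determines $s$, and then $t^q\chi(s)=C$ determines $t$. Hence $\mathcal B'$ has at most one zero. It follows that $\mathcal B$ is either increasing, or first increasing and then decreasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u$ be a positive solution. By Lemma~\ref{lem:variation} and a dilation, we may assume $C>0$ and $\lambda=1$.

By Lemmas~\ref{lem:minimum} and~\ref{lem:boundary}, $b$ attains its minimum over $\overline\Omega$ at a point $x_0\in\partial\Omega$ where $u|_{\partial\Omega}$ is largest or smallest. There $\xi_2=0$, so Lemma~\ref{lem:gradient} gives
\[
\nabla b(x_0)=r\mathcal D\,\nu,\qquad\mathcal D\ge0 .
\]
Minimality requires $b_\nu(x_0)\le0$, and hence $\nabla b(x_0)=0$. By Proposition~\ref{prop:elliptic}, $b$ is constant near $x_0$.

Let $\mathcal O$ be the component of $\{x\in\Omega:\nabla W\ne0\}$ that contains a collar of $\partial\Omega$. The minimum points of $b$ in $\mathcal O$ form a nonempty closed subset of $\mathcal O$, which is open by Proposition~\ref{prop:elliptic}. Thus $b$ is constant in $\mathcal O$. By Lemmas~\ref{lem:gradient} and~\ref{lem:contact}, $\zeta=0$ and the functions $a$ and $z$ are constant in $\mathcal O$.

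It follows that $\nu=(x-z)/|x-z|$ along $\partial\Omega$. Therefore $|x-z|$ equals a constant $R$ there, and $\Omega$ is the disk $B_R(z)$.

In $\mathcal O$ we have $u=U_a(|x-z|)$ and $|\nabla W|=m(a,|x-z|)$. By \eqref{eq:ell}, $\ell(a,\cdot)$ is decreasing, and it is positive at $R$. Hence $m(a,\cdot)>0$ on $(0,R]$. So $\mathcal O$ is both open and closed in $\Omega\setminus\{z\}$, and $u=U_a(|x-z|)$ throughout $\Omega$.

Conversely, let $\Omega=B_R(0)$. The function $s\psi/\varphi$ runs from $0$ to $\infty$ on $(0,s_0)$, so it equals $R\beta^{1/(p-1)}$ at some $s$. Then $u(x)=\varphi(s|x|/R)$ satisfies the first two lines of \eqref{eq:system} with $\lambda=(s/R)^p$. The third line holds for a suitable $C$ by symmetry.
\end{proof}

Corollary~\ref{cor:main} follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:variation}.

\section{Rigidity on the sphere}\label{sec:sphere}

On the unit sphere $\Sp\subset\R^3$, we read \eqref{eq:Lambda} and \eqref{eq:system} with the round metric and the geodesic curvature. Stationarity is defined through the flows of smooth vector fields.

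\begin{theorem}\label{thm:sphere}
Let $1<p<\infty$, $q\in\{1,p\}$ and $\beta>0$. Let $\Omega\subset\Sp$ be a domain bounded by a $C^2$ Jordan curve. If \eqref{eq:system} has a positive solution for some $\lambda>0$ and $C\in\R$, then $\Omega$ is a geodesic disk. In particular, this holds if $\Omega$ is stationary at fixed area for the Robin $p$-torsional rigidity or for the first Robin eigenvalue of the $p$-Laplacian.
\end{theorem}

\begin{proof}
The potential and the matching have to be constructed again. The local argument of Section~\ref{sec:minimum} then applies.

\smallskip\noindent\emph{\textbf{Step 1: The potential.}}
In a stereographic chart, $u$ solves a Euclidean $p$-Laplace equation with locally bounded right-hand side, because $u\in C^1$. So \eqref{eq:CM} is available. Lemma~\ref{lem:stress} and the first assertion of Lemma~\ref{lem:variation} therefore hold, with the same proofs and covariant derivatives.

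Let $J=x\times\cdot$ be the rotation of the tangent plane at $x$, so that $\mathsf S(u,\nabla u)=J\mathsf TJ$. For $v\in\R^3$, the field $x\times v$ is Killing, and hence $\mathsf T(x\times v)$ is divergence-free. This says that the one-form $\omega\mapsto v\cdot\mathsf S\omega$ is closed. Thus there is $M\in C^1(\overline\Omega;\R^3)$ with $dM=\mathsf S(u,\nabla u)$.

Put $W=M\cdot x$. Then
\begin{equation}\label{eq:sphere-W}
M=\nabla W+Wx,\qquad\nabla^2W+W\Id=\mathsf S(u,\nabla u).
\end{equation}
By \eqref{eq:flux}, $\partial_\tau M=\partial_\tau(j(u)\nu)$ on $\partial\Omega$. After adding a constant vector to $M$, we obtain \eqref{eq:normalization}.

\smallskip\noindent\emph{\textbf{Step 2: Radial solutions.}}
If $q=1$, multiply $u$ by a constant so that $\lambda=1$, and set
\[
P(t,r)^{p-1}=\tan(r/2),\qquad0\le r<R_*:=\pi .
\]
If $q=p$, set $P(t,r)^{p-1}=t^{p-1}y(r)$. Here $y$ solves
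\[
y'+y\cot r=\lambda+(p-1)y^{p'},\qquad y(0)=0,
\]
on its maximal interval $[0,R_*)\subset[0,\pi)$. We have $y'(0+)=\lambda/2>0$. At a first zero of $y'$ we would have $y''=y/\sin^2r>0$, which is impossible. Hence $y'>0$. Moreover $y\to\infty$ as $r\to R_*$; if $R_*=\pi$, this follows because $y\sin r$ is increasing.

In both cases $\partial_rP>0$ for $r>0$, and $P\to\infty$ as $r\to R_*$. The positive solutions of $U'=-P(U,r)$ are rotationally symmetric solutions of $-\Delta_pU=\lambda U^{q-1}$. Put
\[
\ell(t,r)=k(t)+\frac{P(t,r)^p}{p'},\qquad H(t,r)=\int_0^r\ell(t,\sigma)\sin\sigma\,d\sigma .
\]
Then $H_t=P^{p-1}\sin r$. Along a solution $U$,
\begin{equation}\label{eq:sphere-radial}
\frac{d\ell}{dr}=-P^p\cot r,\qquad\frac{dH}{dr}=(\ell-P^p)\sin r .
\end{equation}

\smallskip\noindent\emph{\textbf{Step 3: The auxiliary function.}}
With $m=|\nabla W|$, define
\[
b=\min_{0\le r<R_*}\bigl\{W\cos r-m\sin r+H(u,r)\bigr\}.
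\]
The $r$-derivative of the expression in braces is $(\ell-W-m\cot r)\sin r$. The first factor has positive derivative and tends to $+\infty$ at $R_*$. So the minimizer is unique and $b$ is continuous.

For $m>0$, the minimizer is the simple root of $\ell=W+m\cot r$, and it depends smoothly on $(u,W,m)$. Define $e,\eta,\zeta$ as in \eqref{eq:zeta}, and put $z=x\cos r-e\sin r\in\Sp$. By \eqref{eq:sphere-W},
\[
\nabla b=(m\cos r+W\sin r)e-\sin r\,\mathsf Se+H_t\nabla u=\sin r\;\Gamma,
\]
with the same $\Gamma$ as in \eqref{eq:Gamma}.

To obtain Lemma~\ref{lem:contact}, fix $x$ and let $\varrho$ be the distance from $z(x)$. Let $U$ be the solution of Step~2 with $U(r(x))=u(x)$. Near $x$, set
\[
\hat u=U(\varrho),\qquad\hat W=\bigl(b(x)-H(U,\varrho)\bigr)\cos\varrho+\ell(U,\varrho)\sin^2\varrho .
\]
From \eqref{eq:sphere-radial},
\[
\hat W'\cot\varrho+\hat W=\ell,\qquad\hat W''+\hat W=\ell-P^p .
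\]
Thus $(\hat u,\hat W)$ satisfies the Hessian equation in \eqref{eq:sphere-W}, and its matching radius is $\varrho$. The triples $(\hat u,\hat W,\nabla\hat W)$ and $(u,W,\nabla W)$ agree at $x$, by the definitions of $b(x)$ and $r(x)$. The chain rule argument of Lemma~\ref{lem:contact} therefore gives $dz=O(|\zeta|)$ and $\nabla\eta=\nabla^2\hat u+O(|\zeta|)$.

The proof of Proposition~\ref{prop:elliptic} now applies in a local orthonormal frame. The connection terms contribute $O(|\zeta|)$ to $D\zeta$ and $O(|\zeta|^2)$ to $D^2b$, which are errors already present there.

\smallskip\noindent\emph{\textbf{Step 4: The minimum principle.}}
Replace $M$ by $M-v$ with $v\in\R^3$. The new potential has a critical point at $x$, with value $\alpha$, exactly when $v=M(x)-\alpha x$. The set of $(x,\alpha)\in\Omega\times\R$ with $\nabla u(x)=0$ or $\alpha=k(u(x))$ is null. So is its image under the $C^1$ map $(x,\alpha)\mapsto M(x)-\alpha x$. As in Lemma~\ref{lem:minimum}, we may thus assume that $\nabla u\ne0$ and $k_0:=k(u)-W\ne0$ at every interior critical point of $W$.

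If $k_0>0$, then $\tan r=m/(\ell-W)$ gives
\[
b=W-\frac{m^2}{2(k(u)-W)}+o(m^2).
\]
If $k_0<0$, then $b$ is smooth in $(u,W,m)$ up to $m=0$, with $\partial_mb=-\sin r<0$. The eigenvalues of $\nabla^2W$ are $k_0+|\nabla u|^p/p'$ and $k_0-|\nabla u|^p/p$. The two cases in the proof of Lemma~\ref{lem:minimum} therefore apply along geodesics. Letting $v\to0$, we conclude that $\min_{\overline\Omega}b=\min_{\partial\Omega}b$ for the normalized potential.

\smallskip\noindent\emph{\textbf{Step 5: Rigidity.}}
On $\partial\Omega$ we have $b=\mathcal B(u)$, where
\[
\mathcal B(t)=\min_{0\le r<R_*}\bigl\{H(t,r)-j(t)\sin r\bigr\}.
\]
The expression in braces is concave in $t$ if $q=1$, and affine in $t^p$ if $q=p$. Hence $\mathcal B$ is concave in $t$ or in $t^p$, and it attains its minimum over $u(\partial\Omega)$ at an endpoint.

Thus $b$ has a global minimum at a boundary point where $\xi_2=0$. There $\nabla b=\mathcal D\sin r\,\nu$ with $\mathcal D\ge0$, and so $\nabla b=0$. As in the proof of Theorem~\ref{thm:main}, $b$ and then $z$ are constant on a collar of $\partial\Omega$. Since $\nu=e$ points along the geodesic issuing from $z$, the distance from $z$ is constant on $\partial\Omega$. Hence $\Omega$ is a geodesic disk.
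\end{proof}

\begin{thebibliography}{99}

\bibitem{BW} C.~Bandle and A.~Wagner, \emph{Second domain variation for problems with Robin boundary conditions}, J. Optim. Theory Appl. \textbf{167} (2015), 430--463.

\bibitem{BM} Barbato and Molinarolo, 2026, Theorem~1.1, as reported in \cite[Section~1]{LY}.

\bibitem{Bossel} M.-H.~Bossel, \emph{Membranes \'elastiquement li\'ees: extension du th\'eor\`eme de Rayleigh--Faber--Krahn et de l'in\'egalit\'e de Cheeger}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{302} (1986), 47--50.

\bibitem{BD} D.~Bucur and D.~Daners, \emph{An alternative approach to the Faber--Krahn inequality for Robin problems}, Calc. Var. Partial Differential Equations \textbf{37} (2010), 75--86.

\bibitem{BG} D.~Bucur and A.~Giacomini, \emph{Faber--Krahn inequalities for the Robin-Laplacian: a free discontinuity approach}, Arch. Ration. Mech. Anal. \textbf{218} (2015), 757--824.

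\bibitem{BGT} D.~Bucur, A.~Giacomini and P.~Trebeschi, \emph{Best constant in Poincar\'e inequalities with traces: a free discontinuity approach}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{36} (2019), 1959--1986.

\bibitem{CM} A.~Cianchi and V.~Maz'ya, \emph{Second-order two-sided estimates in nonlinear elliptic problems}, Arch. Ration. Mech. Anal. \textbf{229} (2018), 569--599.

\bibitem{DF} Q.~Dai and Y.~Fu, \emph{Faber--Krahn inequality for Robin problems involving $p$-Laplacian}, Acta Math. Appl. Sin. Engl. Ser. \textbf{27} (2011), 13--28.

\bibitem{Daners} D.~Daners, \emph{A Faber--Krahn inequality for Robin problems in any space dimension}, Math. Ann. \textbf{335} (2006), 767--785.

\bibitem{EM} J.~M.~Espinar and L.~Mazet, \emph{Characterization of $f$-extremal disks}, J. Differential Equations \textbf{266} (2019), 2052--2077.

\bibitem{GM} J.~A.~G\'alvez and P.~Mira, \emph{Uniqueness of immersed spheres in three-manifolds}, J. Differential Geom. \textbf{116} (2020), 459--480.

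\bibitem{GL} N.~Garofalo and J.~L.~Lewis, \emph{A symmetry result related to some overdetermined boundary value problems}, Amer. J. Math. \textbf{111} (1989), 9--33.

\bibitem{GaM} Gavitone and Molinarolo, 2026, Theorem~1, as reported in \cite[Section~1]{LY}.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

\bibitem{KLW} V.~Kozlov, E.~Lokharu and M.~H.~Wheeler, \emph{Nonexistence of subcritical solitary waves}, Arch. Ration. Mech. Anal. \textbf{241} (2021), 535--552.

\bibitem{LY} Q.~Li and H.~Yang, \emph{Rigidity of stationary domains for Robin torsion in the plane}, arXiv:2611.21050 (2026).

\bibitem{Lieberman} G.~M.~Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. \textbf{12} (1988), 1203--1219.

\bibitem{Serrin} J.~Serrin, \emph{A symmetry problem in potential theory}, Arch. Ration. Mech. Anal. \textbf{43} (1971), 304--318.

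\bibitem{Vazquez} J.~L.~V\'azquez, \emph{A strong maximum principle for some quasilinear elliptic equations}, Appl. Math. Optim. \textbf{12} (1984), 191--202.

\bibitem{Weinberger} H.~F.~Weinberger, \emph{Remark on the preceding paper of Serrin}, Arch. Ration. Mech. Anal. \textbf{43} (1971), 319--320.

\end{thebibliography}

\end{document}
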